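\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\UP}{\textsf{UP}}
\newcommand{\EC}{\textsf{EC}}
\newcommand{\Subst}{\textsf{Subst}}
\newcommand{\vars}{\operatorname{vars}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Root}{\operatorname{Root}}
\newenvironment{retheorem}[1]{\renewcommand{\thetheorem}{#1}\begin{theorem}}{\end{theorem}}
\newenvironment{relemma}[1]{\renewcommand{\thelemma}{#1}\begin{lemma}}{\end{lemma}}

\begin{document}

\title{Optimal Simulation and Hardness of Classification for Parity Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Laitinen, Junttila and Niemel\"a showed that unit propagation can simulate equivalence reasoning on $m$ ternary parity constraints over $n$ variables after $O(n^3)$ redundant parity constraints are added. This paper shows that the worst-case number needed is $\Theta(nm)$, at every possible density. The lower bound allows arbitrary auxiliary variables and parity constraints of any length. The same authors asked whether one can decide in polynomial time if unit propagation, or equivalence reasoning, achieves full propagation on a given instance. Both answers are negative under standard assumptions. For equivalence reasoning the problem is co-NP-complete. For unit propagation it needs time $n^{(\log n)^{1-o(1)}}$ unless the Exponential Time Hypothesis fails.
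\end{abstract}

\section{Introduction}

A SAT solver can handle parity (xor) constraints with unit propagation, equivalence reasoning, or Gaussian elimination, in increasing order of strength and cost. Laitinen, Junttila and Niemel\"a~\cite{LJN12} gave sufficient conditions under which the first two methods find all implied literals, and left the complexity of the exact tests open. They also proved that unit propagation simulates equivalence reasoning on $n$ variables once $O(n^3)$ parity constraints with auxiliary variables are added. Bryant and Velev~\cite{BV} had obtained a similar cubic encoding for transitivity constraints. Later work concentrated on simulating complete parity reasoning. This is possible in polynomial size for bounded treewidth~\cite{LJN13} but not in general~\cite{GK}. For formulas in conjunctive normal form (CNF), completeness of unit propagation is co-NP-complete to decide~\cite{Babka}. To our knowledge, the cubic bound has been neither improved nor matched by a lower bound, and both exact tests have remained open for parity constraints.

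This paper addresses (i) the cost of classifying an instance exactly and (ii) the size of the smallest simulation of equivalence reasoning. We first show that, under the Exponential Time Hypothesis, no polynomial-time algorithm recognizes the instances on which unit propagation is complete (Theorem~\ref{T:up}). We then prove that the corresponding problem for equivalence reasoning is co-NP-complete (Theorem~\ref{T:ec}). Next we give a translation that adds at most $3nm+1$ constraints to an instance with $m$ constraints (Theorem~\ref{T:root}). For sparse instances this is quadratic instead of cubic. Our main result is that the translation is worst-case optimal up to an absolute constant, for all $m$ from linear to quadratic in $n$ (Theorem~\ref{T:main}). All proofs are given in the appendix.

\section{Preliminaries}

We use the terminology of~\cite{LJN12} and identify false and true with $0,1\in\FF$. Logarithms are binary and $[N]=\{1,\dots,N\}$. An \emph{xor-clause} is an equation $x_1\oplus\dots\oplus x_k\equiv p$ with distinct variables $x_i$ and $p\in\FF$. Unary xor-clauses are \emph{literals}, and $0\equiv1$ is written $\bot$. A conjunction $\phi$ of xor-clauses is in \emph{3-xor normal form} if its clauses are ternary and no two share more than one variable. If it has $n$ variables and $m$ clauses, then $n/3\le m\le n^2/6$.

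\subsection{Deduction systems}

The system \UP{} has one rule: from $x\equiv p$ and an xor-clause $D$, derive $D$ with $p$ substituted for $x$. The system \Subst{} may also use $x\oplus y\equiv p$ to substitute $y\oplus p$ for $x$. The system \EC{} works on xor-clauses with at most three variables. It has the rule of \UP{} and two more rules, both starting from a chain
\begin{equation}\label{E:chain}
x_1\oplus x_2\equiv p_1,\quad\dots,\quad x_{k-1}\oplus x_k\equiv p_{k-1}.
\end{equation}
\begin{itemize}
\item \textsf{$\oplus$-Imply}: from \eqref{E:chain} and $x_1\oplus x_k\oplus y\equiv p_k$, derive $y\equiv p_1\oplus\dots\oplus p_k$.
\item \textsf{$\oplus$-Conflict}: from \eqref{E:chain} and $x_k\oplus x_1\equiv p_k$ with $p_1\oplus\dots\oplus p_k=1$, derive $\bot$.
\end{itemize}
On xor-clauses with at most three variables, \Subst{} and \EC{} find the same implied literals and conflicts~\cite{LJN11}.

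An \emph{xor-cycle} consists of clauses $x_i\oplus x_{i+1}\oplus y_i\equiv p_i$, $i\in\mathbb{Z}_k$. The $x_i$ are its \emph{inner} variables and the $y_i$ its \emph{outer} variables. Once all outer variables but one have values, \EC{} derives a value for the last one.

\begin{definition}[\cite{LJN12}]
Let $\mathsf R$ be one of these systems. A conjunction $\phi$ is \emph{$\mathsf R$-deducible} if the following holds for every conjunction $\tau$ of literals over $\vars(\phi)$, called assumptions. If $\phi\land\tau$ is unsatisfiable, then $\mathsf R$ derives $\bot$ from it. Otherwise $\mathsf R$ derives from it every literal that it implies.
\end{definition}

\begin{definition}[\cite{LJN12}]\label{D:sim}
A conjunction $\psi$ of xor-clauses is an \emph{\EC-simulation formula} for $\phi$ if (i) the models of $\phi\land\psi$, projected to $\vars(\phi)$, are exactly the models of $\phi$, and (ii) for all assumptions $\tau$, each literal \EC-derivable from $\phi\land\tau$ is \UP-derivable from $\phi\land\psi\land\tau$.
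\end{definition}

\section{Unit Propagation}

Our instances are most easily described by vectors. Let $A$ be a finite set of nonzero vectors over $\FF$. We treat its elements as variables, and a subset $\{z_1,\dots,z_k\}$ with sum zero as the xor-clause $z_1\oplus\dots\oplus z_k\equiv0$. Every linear functional satisfies all such clauses. A conjunction $\phi$ of such clauses \emph{represents} $A$ if every zero-sum subset of $A$ is a sum (symmetric difference) of clauses of $\phi$. A \emph{circuit} is a minimal nonempty zero-sum subset $C\subseteq A$. It is \emph{chordless} if $A\cap\spn(C)=C$.

\begin{example}
Let $A=\{a,b,c,a+b,a+b+c\}$ with $a,b,c$ independent. The circuits $\{a,b,a+b\}$ and $\{a+b,c,a+b+c\}$ are chordless. The circuit $\{a,b,c,a+b+c\}$ is not, since it spans $a+b$.
\end{example}

The next lemma reduces deducibility to chordless circuits. Part (b) is known in the language of binary matroids~\cite{Wild,CFK,BBM}, and a version for graphs is in~\cite{BV}.

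\begin{lemma}\label{L:chord}
Let $\phi$ represent $A$ and let $\mathsf R$ be \UP{} or, if $\phi$ is ternary, \EC.
\begin{enumerate}
\item[(a)] $\phi$ is $\mathsf R$-deducible if and only if, for every chordless circuit $C$ and $z\in C$, $\mathsf R$ derives a value for $z$ from $\phi$ and any values for $C\setminus\{z\}$.
\item[(b)] $\phi$ is \UP-deducible if and only if every chordless circuit is a clause of $\phi$.
\end{enumerate}
\end{lemma}

A hardness proof must therefore hide a long chordless circuit without creating many others. We do this by putting into $A$ all points at which certain quadratic polynomials are nonzero. A long chordless circuit is a very sparse subset of its span, so all the polynomials must vanish on that span. Such a subspace of $\FF^R$ can encode a satisfying assignment for almost $R^2$ clauses.

The Exponential Time Hypothesis (ETH) implies that satisfiability of 3-CNF formulas with $M$ clauses cannot be decided in time $2^{o(M)}$~\cite{IPZ}.

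\begin{theorem}\label{T:up}
Assume ETH and let $0<\delta<1$. Then \UP-deducibility of conjunctions with $n$ variables cannot be decided in time $n^{O((\log n)^{1-\delta})}$, even if each xor-clause has at most five variables. In particular, the problem is not in P.
\end{theorem}

The instances in the proof have dimension $O(\log n)$, so all their circuits can be examined in time $n^{O(\log n)}$. For such instances the exponent is thus nearly optimal.

\section{Equivalence Reasoning}

\subsection{Hardness of the exact test}

Equivalence reasoning can handle a chordless circuit that is not itself a clause. It suffices that the circuit is the set of outer variables of an xor-cycle. A small instance can cover exponentially many circuits in this way, much as a term of a disjunctive normal form (DNF) covers exponentially many truth assignments. This gives a reduction from the DNF tautology problem.

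\begin{theorem}\label{T:ec}
Deciding whether a conjunction in 3-xor normal form is \EC-deducible (equivalently, \Subst-deducible) is co-NP-complete.
\end{theorem}

Hence no polynomial-time refinement of the cycle-partitioning test of~\cite{LJN12} is exact, unless P${}={}$NP.

\subsection{Optimal simulation by unit propagation}

The translation $\mathrm{Eq}$ of~\cite{LJN12} has a transitivity clause for each of the $\binom n3$ triples of variables. Its optimized version $\mathrm{Eq}^\star$ is often much smaller, but no better worst-case bound is proved for it.

\subsubsection{The upper bound.}
Transitivity is only needed to extend a chain by one original clause at a time. The same observation underlies the standard transitive closure encoding of acyclicity (see e.g.~\cite{GJR}). For distinct $r,v\in\vars(\phi)$, introduce a variable $e_{rv}=e_{vr}$ that stands for $r\oplus v$. Let every $e_{rr}$ denote one further new variable $o$. Define
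\[
\Root(\phi)=(o\equiv0)\land\bigwedge_{r\in\vars(\phi)}\ \bigwedge_{(u\oplus v\oplus y\equiv p)\in\phi}(e_{ru}\oplus e_{rv}\oplus y\equiv p),
\]
where each clause of $\phi$ is used three times, once for each choice of $y$.

\begin{theorem}\label{T:root}
If $\phi$ is in 3-xor normal form with $n$ variables and $m$ clauses, then $\Root(\phi)$ is an \EC-simulation formula for $\phi$ with at most $3nm+1$ xor-clauses.
\end{theorem}

\begin{example}
The Trivium instance of~\cite{LJN12} has $n=11485$ and $m=8591$. The bound above is about $3.0\cdot10^8$, against $2.5\cdot10^{11}$ clauses for $\mathrm{Eq}$. On this particular instance $\mathrm{Eq}^\star$ is smaller still, with $3.1\cdot10^7$ clauses.
\end{example}

\subsubsection{The lower bound.}
Let $S(n,m)$ be the least number such that every conjunction in 3-xor normal form with at most $n$ variables and at most $m$ clauses has an \EC-simulation formula with at most $S(n,m)$ xor-clauses. Neither the auxiliary variables nor the lengths of these xor-clauses are restricted.

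\begin{theorem}\label{T:main}
There are constants $c>0$ and $n_0$ such that, for all $n\ge n_0$ and all $m$ with $n/3\le m\le n^2/6$,
\[
c\,nm\ \le\ S(n,m)\ \le\ 3nm+1 .
\]
\end{theorem}

In terms of one parameter, the worst case is therefore $\Theta(m^2)$ or $\Theta(n^3)$.

The intuition is that unit propagation around an xor-cycle resembles a triangulation of a polygon. Some triangle contains the centre, and so some clause must involve three well-separated parts of the cycle. We need an instance in which a small family of such triples cannot serve all cycles.

A \emph{ring of width $N$} is a graph whose vertices form five sets $V_i$, $i\in\mathbb Z_5$, of size $N$. Each edge lies either inside some $V_i$ or in a perfect matching $M_i$ between $V_i$ and $V_{i+1}$. The matching edges are \emph{links}. Vertices and links are \emph{sites}, and the ten sets $V_i,M_i$ are the \emph{classes}. The sets $V_i\cup M_i\cup V_{i+1}$ are the \emph{junctions}. A triple of sites is \emph{spread} if it meets three classes and is not contained in a junction. A \emph{round} is a cycle with exactly one link from each $M_i$.

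\begin{lemma}\label{L:ring}
There are constants $\Delta$ and $\varepsilon>0$ with the following property. For every sufficiently large square $N$ there is a ring of width $N$ and maximum degree at most $\Delta+2$ in which, for every family $T$ of at most $\varepsilon N^2$ spread triples, some round contains no triple of $T$.
\end{lemma}

This yields the bound for $m=\Theta(n)$. For denser instances we replace each vertex by $d$ copies and each edge by $\Theta(d^2)$ clauses over only $\Theta(d)$ variables. Choosing one copy of each vertex at random preserves a given triple with probability $d^{-3}$. Thus $\Omega(N^2d^3)$ clauses are needed, while $n=\Theta(Nd)$ and $m=\Theta(Nd^2)$.

\section{Conclusions}

Simulating equivalence reasoning by unit propagation takes $\Theta(nm)$ redundant parity constraints in the worst case. The exact test for equivalence reasoning is co-NP-complete, and the exact test for unit propagation is not in P unless ETH fails.

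Two questions are not settled here. We do not know whether \UP-deducibility is co-NP-hard or has a quasi-polynomial algorithm on all instances. Also, Theorem~\ref{T:main} concerns simulation formulas made of xor-clauses, as in Definition~\ref{D:sim}. Its proof uses linearity and does not cover arbitrary CNF encodings.

\begin{thebibliography}{99}

\bibitem{LJN12}
Laitinen, T., Junttila, T., Niemel\"a, I.: Classifying and propagating parity constraints. In: Proc.\ CP 2012, LNCS 7514, 357--372. Extended version: arXiv:1406.4698

\bibitem{BV}
Bryant, R.E., Velev, M.N.: Boolean satisfiability with transitivity constraints. ACM Trans.\ Comput.\ Log.\ \textbf{3} (2002). arXiv:cs/0008001

\bibitem{LJN13}
Laitinen, T., Junttila, T., Niemel\"a, I.: Simulating parity reasoning. In: Proc.\ LPAR-19 (2013). Extended version: arXiv:1311.4289

\bibitem{GK}
Gwynne, M., Kullmann, O.: A framework for good SAT translations, with applications to CNF representations of XOR constraints. arXiv:1406.7398 (2014)

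\bibitem{Babka}
Babka, M., Balyo, T., \v{C}epek, O., Gursk\'y, \v{S}., Ku\v{c}era, P., Vl\v{c}ek, V.: Complexity issues related to propagation completeness. Artif.\ Intell.\ \textbf{203} (2013)

\bibitem{LJN11}
Laitinen, T., Junttila, T., Niemel\"a, I.: Equivalence class based parity reasoning with DPLL(XOR). In: Proc.\ ICTAI 2011, 649--658

\bibitem{Wild}
Wild, M.: A theory of finite closure spaces based on implications. Adv.\ Math.\ \textbf{108} (1994)

\bibitem{CFK}
Cordovil, R., Forge, D., Klein, S.: How is a chordal graph like a supersolvable binary matroid? arXiv:math/0212099 (2002)

\bibitem{BBM}
B\'erczi, K., Boros, E., Makino, K.: Matroid Horn functions. J.\ Combin.\ Theory Ser.\ A \textbf{203} (2024) 105838

\bibitem{IPZ}
Impagliazzo, R., Paturi, R., Zane, F.: Which problems have strongly exponential complexity? J.\ Comput.\ Syst.\ Sci.\ \textbf{63} (2001)

\bibitem{GJR}
Gebser, M., Janhunen, T., Rintanen, J.: SAT modulo graphs: Acyclicity. In: Proc.\ JELIA 2014

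\bibitem{Behrend}
Behrend, F.A.: On sets of integers which contain no three terms in arithmetical progression. Proc.\ Natl.\ Acad.\ Sci.\ USA \textbf{32} (1946)

\bibitem{Benes}
Bene\v{s}, V.E.: Mathematical Theory of Connecting Networks and Telephone Traffic. Academic Press (1965)

\bibitem{Waksman}
Waksman, A.: A permutation network. J.\ ACM \textbf{15} (1968)

\bibitem{Strassen}
Strassen, V.: Relative bilinear complexity and matrix multiplication. J.\ Reine Angew.\ Math.\ \textbf{375/376} (1987)

\bibitem{RS}
Ruzsa, I.Z., Szemer\'edi, E.: Triple systems with no six points carrying three triangles. Colloq.\ Math.\ Soc.\ J\'anos Bolyai \textbf{18} (1978)

\bibitem{HLW}
Hoory, S., Linial, N., Wigderson, A.: Expander graphs and their applications. Bull.\ Amer.\ Math.\ Soc.\ \textbf{43} (2006)

\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{L:chord}}

We start with a \emph{splitting property}. Let $C$ be a circuit and let $a\in A\setminus C$ lie in its span. Then $C$ is a disjoint union of two sets $C_1,C_2$, each with sum $a$ and each with at least two elements. So $C$ is the sum of the smaller circuits $C_1\cup\{a\}$ and $C_2\cup\{a\}$. By induction, every zero-sum set is a sum of chordless circuits that lie in its span and are no larger than it.

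\begin{proof}
(a) The set $C\setminus\{z\}$ is independent, so any values for it extend to a linear functional and hence to a model of $\phi$. As $\phi$ implies the xor-clause $C$, these values imply a literal on $z$. The condition is therefore necessary.

Suppose that it holds. It then holds for all circuits, by induction on their size: split $C$ with $z\in C_2$, derive $a$ from $C_1$, and then derive $z$. Now take any assumptions. If two are complementary, or if they assign a whole circuit and violate it, then $\mathsf R$ derives $\bot$. Otherwise they extend to a linear functional. A variable outside the span of the assumed variables takes both values in such extensions, so no literal on it is implied. A variable inside the span is either assumed or forms a circuit with assumed variables, so $\mathsf R$ derives its value.

(b) Sufficiency follows from (a). For necessity, assume the value $0$ for $C\setminus\{z\}$, where $C$ is chordless. Clauses have sum zero, so every variable that \UP{} assigns lies in $A\cap\spn(C)=C$. The clause that assigns $z$ is thus a subset of $C$, and equals $C$ by minimality. \qed
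\end{proof}

\subsection{Proof of Theorem~\ref{T:up}}

A \emph{matrix system of order $k$} has unknowns $X_1,\dots,X_t\in\FF^{k\times k}$ and equations of the forms $X_i=B$ with $B$ constant, $X_l=X_i+X_j$, and $X_l=X_iX_j$. We use two classical facts.
\begin{itemize}
\item There are sets $S\subseteq[h]$ of size $h^{1-o(1)}$ in which $s'+s''=2s$ implies $s'=s''=s$~\cite{Behrend}.
\item Every permutation of $\{0,1\}^j$ is a product of $2j-1$ layers, computable in time polynomial in $2^j$. A layer fixes one bit position and exchanges some pairs of strings that differ only there~\cite{Benes,Waksman}.
\end{itemize}
The idea that one matrix product contains almost quadratically many independent scalar products goes back to Strassen~\cite{Strassen}. We realize it with the construction of Ruzsa and Szemer\'edi~\cite{RS}.

\begin{lemma}\label{L:matrix}
Fix $\kappa>0$. A 3-CNF formula with $M$ clauses can be turned in polynomial time into a matrix system of order $O(M^{1/2+\kappa})$ with $O(\log^2M)$ unknowns that is solvable if and only if the formula is satisfiable.
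\end{lemma}

\begin{proof}
Take a large constant $h$ and $S$ as above, and put $b=3h$. Choose $Q\subseteq[h]\times S$ whose size $q\ge h|S|/2$ is a power of two. For large $h$ we have $b\le q^{1/2+\kappa}$. Define linear maps $\alpha,\beta:\FF^Q\to\FF^{b\times b}$ and $\gamma:\FF^{b\times b}\to\FF^Q$ by
\[
\alpha(u)_{a,a+s}=u_{a,s},\qquad \beta(v)_{a+s,a+2s}=v_{a,s},\qquad \gamma(X)_{a,s}=X_{a,a+2s}
\]
for $(a,s)\in Q$, all other matrix entries being zero. A contribution to entry $(a,a+2s)$ of $\alpha(u)\beta(v)$ needs $s'+s''=2s$ with $s',s''\in S$. Hence $\gamma(\alpha(u)\beta(v))=u\circ v$, the coordinatewise product. The map $\alpha$ is injective; let $\alpha'$ be a linear left inverse.

Let $D$ be least with $q^D\ge3M$, and let $k=b^D=O(M^{1/2+\kappa})$. The algebra of $k\times k$ matrices is the $D$-th tensor power of $\FF^{b\times b}$. We store a vector $u$ of length $q^D$ as the matrix $\langle u\rangle=\alpha^{\otimes D}(u)$. Any linear map applied to one tensor factor has the form $X\mapsto\sum_jB_jXB'_j$ with at most $b^4$ terms, so it costs $O(1)$ equations and unknowns. We can therefore express the following.
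\begin{enumerate}
\item An arbitrary stored vector, as $(\alpha\alpha')^{\otimes D}(X)$ with $X$ free, at cost $O(D)$.
\item Constants, sums and equalities of stored vectors, at cost $O(1)$.
\item Coordinatewise products, at cost $O(D)$. Indeed,
\[
\langle u\circ v\rangle=(\alpha\gamma)^{\otimes D}\bigl(\langle u\rangle\cdot(\beta\alpha')^{\otimes D}\langle v\rangle\bigr)
\]
holds for pure tensors, and hence for all $u,v$ by bilinearity.
\item Any fixed permutation of coordinates, at cost $O(D^2)$. To see this, index the coordinates by bit strings, with $\log q$ bits per factor. Flipping one bit of the index acts on one factor. If this flip sends $u$ to $u'$, a layer sends $u$ to $u+c\circ(u+u')$ for a constant vector $c$.
\end{enumerate}

Repeat literals so that each clause has exactly three occurrences, and give each occurrence a coordinate. Let $\pi$ cyclically permute the occurrences of each variable, and $\sigma$ those in each clause; both fix unused coordinates. Let $c$ indicate the positive occurrences. For an unknown $u$ and $f=u+c$, require
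\[
u=\pi u,\qquad f\circ\sigma f\circ\sigma^2f=0 .
\]
The first equation says that $u$ describes a truth assignment. Then $f$ indicates the false occurrences, and the second says that no clause is false. Unused coordinates can be set to zero. The total cost is $O(D^2)=O(\log^2M)$. \qed
\end{proof}

\begin{lemma}\label{L:quad}
Given a matrix system of order $k$ with $t$ unknowns, put $K=3k$. One can construct in polynomial time a set $\mathcal P$ of polynomials on $\FF^K\times\FF^{Kt}$, of degree at most two and without constant terms, with the following properties. Call a linear map $F:\FF^K\to\FF^{Kt}$ \emph{good} if all of $\mathcal P$ vanishes on $\{(x,Fx):x\in\FF^K\}$. Then a good map exists if and only if the system is solvable, and some linear map is not good.
\end{lemma}

\begin{proof}
Write points as $(x,y)$ with $x=(u,u',v)$ and $y=(a_i,b_i,b'_i)_{i\in[t]}$, all blocks in $\FF^k$. For every $i$, include
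\begin{equation}\label{E:bil}
u\cdot a_i+v\cdot b_i\qquad\text{and}\qquad u'\cdot a_i+v\cdot b'_i .
\end{equation}
For an equation $X_i=B$, include the coordinates of $a_i+Bv$. For $X_l=X_i+X_j$, include the coordinates of $a_l+a_i+a_j$. For $X_l=X_iX_j$, include $u\cdot a_l+b_i\cdot a_j$.

A map with $a_1=u$ and $b_1=0$ is not good. A solution gives the good map $a_i=X_iv$, $b_i=X_i^{\mathsf T}u$, $b_i'=X_i^{\mathsf T}u'$.

Conversely, take a good map and regard $a_i,b_i,b_i'$ as linear functions of $(u,u',v)$. The first polynomial in \eqref{E:bil} gives $u\cdot a_i(u,u',0)=0$. Subtracting the case $u'=0$ gives $u\cdot a_i(0,u',0)=0$ for all $u$, so $a_i(0,u',0)=0$. Likewise the second polynomial gives $a_i(u,0,0)=0$. Thus $a_i=X_iv$ for some matrix $X_i$, and these matrices satisfy the constant and sum equations.

Next, $v\cdot b_i(u,0,v)=u^{\mathsf T}X_iv$. Subtracting the case $u=0$ shows that $b_i(u,0,0)=X_i^{\mathsf T}u$. For a product equation we have $u^{\mathsf T}X_lv=b_i(u,0,v)\cdot X_jv$. Subtracting the case $u=0$ again gives $u^{\mathsf T}X_lv=u^{\mathsf T}X_iX_jv$ for all $u,v$. \qed
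\end{proof}

\begin{retheorem}{\ref{T:up}}
Assume ETH and let $0<\delta<1$. Then \UP-deducibility of conjunctions with $n$ variables cannot be decided in time $n^{O((\log n)^{1-\delta})}$, even if each xor-clause has at most five variables. In particular, the problem is not in P.
\end{retheorem}

\begin{proof}
Given a 3-CNF formula with $M$ clauses, apply Lemma~\ref{L:matrix} with $\kappa=\delta/4$ and then Lemma~\ref{L:quad}. We have $K\ge5$, and the whole space has dimension $R=K(t+1)=O(M^{1/2+\delta/4}\log^2M)$. Let $g_1,\dots,g_K$ be a basis of $\FF^K$ and let $g_0$ be its sum. Let $A$ consist of the nonzero points $(x,y)$ such that
\[
x\in\{0,g_0,\dots,g_K\}\quad\text{or}\quad P(x,y)\ne0\text{ for some }P\in\mathcal P .
\]
Let $\phi$ consist of all circuits of $A$ with at most five elements. It has $n\le2^R$ variables and can be built in time $2^{O(R)}$. Each linear map $F$ gives a circuit $C_F=\{(g_i,Fg_i):0\le i\le K\}$.

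\emph{The chordless circuits with at least six elements are exactly the $C_F$ with $F$ good.} If $F$ is good, then $A\cap\spn(C_F)=C_F$ by the definition of $A$. Conversely, let $C$ be chordless with $j\ge6$ elements. A nonzero function of degree at most two on a binary space is nonzero on at least a quarter of the points; this is the minimum distance of the second-order Reed--Muller code. The span of $C$ has $2^{j-1}$ points, only $j<2^{j-3}$ of which are in $A$. So all of $\mathcal P$ vanishes on it, and each element of $C$ has $x$-part in $\{0,g_0,\dots,g_K\}$.

If some element of $C$ had $x$-part $0$, or two had the same $x$-part, then the sum of two elements of $C$ would be in $A$, hence in $C$. This contradicts minimality. The $x$-parts are thus distinct $g_i$ with sum zero, so all $g_i$ occur. Hence $C=C_F$ for a good $F$.

\emph{The conjunction $\phi$ represents $A$.} By the splitting property, it suffices to write each $C_F$ as a sum of clauses. Take a map $F_0$ that is not good. Then $C_{F_0}$ is not chordless, so it is a sum of chordless circuits with at most $K$ elements, which are clauses. For any $F$, add to $C_F+C_{F_0}$ the clauses
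\[
\{(g_i,Fg_i),\ (g_i,F_0g_i),\ (0,Fg_i+F_0g_i)\}\qquad\text{for all $i$ with }Fg_i\ne F_0g_i .
\]
The result is a zero-sum set in the subspace $x=0$. It is a sum of chordless circuits in that subspace, and these are clauses too.

By Lemma~\ref{L:chord}(b), $\phi$ is \UP-deducible exactly when no good map exists, that is, when the 3-CNF formula is unsatisfiable. An algorithm as in the statement would decide this in time $2^{O(R^{2-\delta})}$. This is $2^{o(M)}$, because $(1/2+\delta/4)(2-\delta)<1$. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{T:ec}}

\begin{retheorem}{\ref{T:ec}}
Deciding whether a conjunction in 3-xor normal form is \EC-deducible (equivalently, \Subst-deducible) is co-NP-complete.
\end{retheorem}

\begin{proof}
Membership was observed in~\cite{LJN12}: for given assumptions, the result of \EC{} can be compared with that of Gaussian elimination in polynomial time. For hardness, take a DNF formula with at least one term, over $k\ge4$ variables indexed by $\mathbb Z_k$.

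\emph{The instance.} The graph $\Gamma_0$ has \emph{base vertices} $(i,b)\in\mathbb Z_k\times\{0,1\}$. Distinct vertices $(i,b)$ and $(j,b')$ are adjacent when $j-i\in\{0,\pm1\}$. For each term $c$ there is also a \emph{hub} $h_c$, adjacent to all other vertices of $\Gamma_0$. Obtain $\Gamma$ by adding, for each triangle of $\Gamma_0$, a new \emph{cap} vertex adjacent to just its three vertices. Say that $(i,b)$ \emph{agrees} with $c$ if giving variable $i$ the value $b$ falsifies no literal of $c$.

Regard the vertices as independent vectors and let $A=\{u+v:uv\in E(\Gamma)\}$. Its circuits are the cycles of $\Gamma$, and its chordless circuits are the induced cycles. The clauses of $\phi$ are
\begin{itemize}
\item all triangles containing a cap, and
\item all triangles $h_cuv$ where $u,v$ are adjacent base vertices that agree with $c$.
\end{itemize}
Two triangles share at most one edge, so $\phi$ is in 3-xor normal form. It can be built in polynomial time.

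An induced cycle of length at least four contains no cap, since the neighbours of a cap are pairwise adjacent. It thus lies in $\Gamma_0$ and contains no hub. Nor does it contain both $(i,0)$ and $(i,1)$, which are adjacent and have the same other neighbours in $\Gamma_0$. The induced cycles are therefore the triangles and the cycles $C_\beta$ through the vertices $(i,\beta_i)$, for $\beta\in\{0,1\}^{\mathbb Z_k}$. Each triangle of $\Gamma_0$ is the sum of the three clauses at its cap. Each $C_\beta$ is a sum of triangles at a hub. So $\phi$ represents $A$.

Say that a vertex $h$ \emph{covers} a cycle $C$ if $huv$ is a clause for each edge $uv$ of $C$. These clauses then form an xor-cycle whose outer variables are the edges of $C$. Caps have degree three and base vertices have base neighbours at only three indices, so only a hub can cover $C_\beta$. The hub $h_c$ does so exactly when $\beta$ satisfies $c$.

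\emph{Suppose the formula is a tautology.} Then each induced cycle is a clause or is covered by a cap or a hub. By Lemma~\ref{L:chord}(a), $\phi$ is \EC-deducible.

\emph{Suppose $\beta$ falsifies the formula.} Let $C=C_\beta$, fix an edge $z$ of $C$, and assume the value $0$ for its other edges. Consider the set consisting of the clauses of $\phi$, the assumptions, and the binary clauses $hu\oplus hv\equiv0$ for which $uv\in C\setminus\{z\}$ and $huv$ is a clause. Here $h$ is not on $C$, because $C$ is induced and is not a triangle. We check that this set is closed under \EC.

Unit propagation gives nothing new, since the binary clauses contain no edge of $C$. No conflict arises, since the all-zero assignment is a model. In an application of \textsf{$\oplus$-Imply}, the chain has variables $hu_1,\dots,hu_j$ for a single vertex $h$ and a walk $u_1,\dots,u_j$ in the path $C\setminus\{z\}$. The ternary premise is the triangle $hu_1u_j$. The conclusion is thus about $u_1u_j$, which is an edge of $C$ because $C$ is induced. If this edge were $z$, the walk would traverse the whole path and $h$ would cover $C$, which is impossible. So the conclusion is an assumption.

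Hence no value for $z$ is derived, and $\phi$ is not \EC-deducible by Lemma~\ref{L:chord}(a). \qed
\end{proof}

\subsection{Proof of Theorem~\ref{T:root}}

\begin{retheorem}{\ref{T:root}}
If $\phi$ is in 3-xor normal form with $n$ variables and $m$ clauses, then $\Root(\phi)$ is an \EC-simulation formula for $\phi$ with at most $3nm+1$ xor-clauses.
\end{retheorem}

\begin{proof}
The size bound is immediate. A model of $\phi$ extends to $\Root(\phi)$ by setting $e_{rv}=r\oplus v$, which gives condition (i).

For (ii), we show by induction that each clause in an \EC-derivation from $\phi\land\tau$ is \UP-derivable from $\phi\land\Root(\phi)\land\tau$. Only the two chain rules need attention. A binary premise $x_i\oplus x_{i+1}\equiv p_i$ must come from a clause $x_i\oplus x_{i+1}\oplus y_i\equiv q_i$ of $\phi$ and an earlier literal $y_i\equiv p_i\oplus q_i$. By induction, \UP{} derives that literal. With $r=x_1$, it then derives $e_{rx_i}\oplus e_{rx_{i+1}}\equiv p_i$ from $\Root(\phi)$. Starting from $e_{rx_1}=o\equiv0$, it reaches $e_{rx_k}\equiv p_1\oplus\dots\oplus p_{k-1}$.

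For \textsf{$\oplus$-Imply}, the clause $e_{rx_1}\oplus e_{rx_k}\oplus y\equiv p_k$ now gives the conclusion. For \textsf{$\oplus$-Conflict}, one more step along the chain gives $o\equiv1$, and then $\bot$. \qed
\end{proof}

\subsection{Proof of Lemma~\ref{L:ring}}

\begin{relemma}{\ref{L:ring}}
There are constants $\Delta$ and $\varepsilon>0$ with the following property. For every sufficiently large square $N$ there is a ring of width $N$ and maximum degree at most $\Delta+2$ in which, for every family $T$ of at most $\varepsilon N^2$ spread triples, some round contains no triple of $T$.
\end{relemma}

\begin{proof}
For each square $N$ there is an $8$-regular multigraph on $N$ vertices with second eigenvalue at most $5\sqrt2$ (Margulis, Gabber and Galil; see~\cite[Sect.~8]{HLW}). Let $P$ be a suitable fixed power of its lazy random walk matrix. Then $P$ is symmetric and stochastic, has at most $\Delta$ nonzero entries per row for a constant $\Delta\ge2$, and has norm at most $1/2$ on the vectors orthogonal to the constants. Let $H$ be the graph on $[N]$ joining $u\ne v$ when $P(u,v)>0$. Put
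\[
\gamma=\frac1{7\log\Delta},\qquad \rho=\lfloor\gamma\log N\rfloor,\qquad \ell=\lceil2\log N\rceil .
\]
Fix $0<\eta\le10^{-3}$ with $(1-2\eta)^{10}\ge2^{-\gamma/2}$, and let $\varepsilon=\eta/60$.

\medskip\noindent\emph{Step 1: the ring.}
A ball of radius $\rho$ in $H$ has at most $2N^{1/7}$ vertices. Choose a permutation $\pi$ of $[N]$ such that $|\pi(B)\cap B'|\le2$ for any two such balls. A random permutation fails with probability at most
\[
N^2\cdot\frac{(2N^{1/7})^6}{N(N-1)(N-2)}=o(1).
\]
Let each $V_i$ carry a copy of $H$, and let $M_i$ join $u\in V_i$ to $\pi(u)\in V_{i+1}$.

A site is \emph{near} a link $a\in M_i$ if it is $a$ itself, or if it is a vertex of $V_i$ or $V_{i+1}$ within distance $\rho$ of the end of $a$ in that copy of $H$. By the choice of $\pi$, two sites of different classes are both near at most two links.

Given $T$, let $F(a)$ be the set of sites that form a triple of $T$ together with two sites near $a$. Then
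\begin{equation}\label{E:F}
\sum_{\text{links }a}|F(a)|\le6|T|\le\eta N^2/10 .
\end{equation}
Since the triples are spread, $F(a)$ is disjoint from the junction containing $a$.

A \emph{tour} consists of links $a_i\in M_i$ and, for each $i$, a walk of $\ell$ steps in $V_i$ from the end of $a_{i-1}$ to the end of $a_i$. Its \emph{weight} is the product of $P(u,v)$ over its $5\ell$ steps $(u,v)$; we only allow steps with $P(u,v)>0$. The tour is \emph{clean} if none of its sites is in $F=\bigcup_iF(a_i)$. Shortening the five walks to paths turns a tour into a round. It therefore suffices to find a tour containing no triple of $T$.

\medskip\noindent\emph{Step 2: avoiding a small set.}
Let $X\subseteq[N]$ with $|X|\le\eta N$. We claim that there is a set of at most $32\eta N$ \emph{exceptional} vertices such that, for any non-exceptional $u,v$, the $\ell$-step walks from $u$ to $v$ avoiding $X$ have total weight at least $(1-2\eta)^\ell/(8N)$.

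This weight is $Q^\ell(u,v)$, where $Q$ is $P$ with the rows and columns in $X$ set to zero. Let $\mathbf e$ be the unit vector with all entries $N^{-1/2}$. As $\mathbf e^{\mathsf T}Q\mathbf e\ge1-2\eta$, the largest eigenvalue $\mu$ of $Q$ is at least $1-2\eta$. By interlacing, the others have absolute value at most $1/2$. Let $f$ be a unit eigenvector for $\mu$ with $\beta=f^{\mathsf T}\mathbf e\ge0$. It vanishes on $X$, so
\[
\mu=f^{\mathsf T}Pf\le\beta^2+(1-\beta^2)/2 .
\]
Thus $\beta\ge\beta^2\ge1-4\eta$ and $\|f-\mathbf e\|^2\le8\eta$. It follows that at most $32\eta N$ entries of $f$ are below $1/(2\sqrt N)$. Call these vertices exceptional. For the others and for large $N$,
\[
Q^\ell(u,v)\ge\frac{\mu^\ell}{4N}-2^{-\ell}\ge\frac{(1-2\eta)^\ell}{8N}.
\]

\medskip\noindent\emph{Step 3: clean tours have large weight.}
Choose the five links independently and uniformly. We exclude three events.
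\begin{itemize}
\item $|F|>\eta N$. By \eqref{E:F}, $\sum_j\mathbb E|F(a_j)|\le\eta N/10$, so this has probability at most $1/10$.
\item Some $a_i$ is in $F$. We have $a_i\notin F(a_i)$, and $a_i$ is independent of $F(a_j)$ for $j\ne i$. The probability is thus at most $\sum_j\mathbb E|F(a_j)|/N\le\eta/10$.
\item For some $i$, the set $X=F\cap V_i$ has at most $\eta N$ elements and the end of $a_{i-1}$ or $a_i$ in $V_i$ is exceptional for it. Both $F(a_{i-1})$ and $F(a_i)$ miss $V_i$, so $X$ depends only on the other three links. The probability is thus at most $10\cdot32\eta$.
\end{itemize}
These probabilities sum to less than $1/2$. By Step 2, the clean tours have total weight at least
\begin{equation}\label{E:clean}
\frac{N^5}2\left(\frac{(1-2\eta)^\ell}{8N}\right)^5=\Omega(N^{-\gamma/2}).
\end{equation}

\medskip\noindent\emph{Step 4: clean tours containing a triple have small weight.}
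View a tour as a cyclic sequence with $\ell+1$ positions in each $V_i$ and one position in each $M_i$. Fix a triple of $T$ and positions for its sites. There are at most $(\ell+1)^3$ choices of positions. They cut the tour into three segments with $k_1,k_2,k_3$ walk steps. Suppose that some clean tour has the triple at these positions.

Every $k_j$ exceeds $\rho$. Indeed, a segment joins different classes, so it contains a link $a$ of the tour, possibly as an end. If it had at most $\rho$ steps, both its ends would be near $a$. The third site would then be in $F(a)$, and the tour would not be clean.

At most one $k_j$ is below $\ell/2$. Otherwise two segments together would contain all three sites and fewer than $\ell$ steps. They would then contain at most one link, so the triple would lie in a junction.

Identify each class with $[N]$. The total weight of \emph{all} tours with the triple at these positions is a product of three matrix entries, one per segment. The $j$-th matrix is a product of $k_j$ copies of $P$ and some permutation matrices. It is doubly stochastic and has norm at most $2^{-k_j}$ on the vectors orthogonal to the constants. Its entries are therefore at most $1/N+2^{-k_j}$. So the weight is at most $(2/N)^2\cdot2\cdot2^{-\rho}$.

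Summing over triples and positions, the clean tours that contain a triple of $T$ have weight at most
\[
8\varepsilon(\ell+1)^32^{-\rho}=O(N^{-\gamma}\log^3N).
\]
For large $N$ this is smaller than \eqref{E:clean}. Hence some clean tour contains no triple of $T$. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

\begin{retheorem}{\ref{T:main}}
There are constants $c>0$ and $n_0$ such that $c\,nm\le S(n,m)\le3nm+1$ for all $n\ge n_0$ and all $m$ with $n/3\le m\le n^2/6$.
\end{retheorem}

\begin{proof}
The upper bound is Theorem~\ref{T:root}. For the lower bound, let $G$ be a ring of width $N$ from Lemma~\ref{L:ring}, and let $d=2^s$ with $s\ge0$.

\medskip\noindent\emph{Step 1: the instance.}
For each vertex $v$, take a binary space $X_v$ with basis $\{x_{v,t}:t\in\FF^s\}$. For each edge $e=uv$, with its ends in a fixed order, take a copy $Z_e$ of $\FF\times\FF\times\FF^s$ and name its vectors
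\[
q_{e,u,t}=(1,0,t),\qquad q_{e,v,t}=(0,1,t),\qquad y_{e,t}=(1,1,t).
\]
Let $L$ be the direct sum of all $X_v$ and $Z_e$. For each end $v$ of $e$, put $w_{e,v,t}=x_{v,t}+q_{e,v,t}$. The named vectors are distinct, and they are the variables of $\phi$. Its clauses are
\begin{align*}
x_{v,t}\oplus q_{e,v,t}\oplus w_{e,v,t}&\equiv0&&\text{for each end $v$ of each edge $e$ and all $t$},\\
q_{e,u,t}\oplus q_{e,v,t'}\oplus y_{e,t+t'}&\equiv0&&\text{for each edge $e=uv$ and all $t,t'$}.
\end{align*}
Each clause has sum zero, so two of its variables determine the third. Thus $\phi$ is in 3-xor normal form. As $G$ has bounded degree, $\phi$ has at most $KNd$ variables and $KNd^2$ clauses, for a constant $K\ge1$.

Suppose that $\psi$ is an \EC-simulation formula for $\phi$ with at most $\varepsilon N^2d^3$ xor-clauses. Steps 2--4 derive a contradiction.

\medskip\noindent\emph{Step 2: vectors for the auxiliary variables.}
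The all-zero model of $\phi$ extends to a model of $\psi$. After negating the auxiliary variables that are true in it, we may assume that all clauses of $\psi$ have right-hand side $0$. The models of $\phi\land\psi$ then form a vector space that projects onto the models of $\phi$.

Each functional $\alpha$ on $L$ gives a model of $\phi$. Extend these models to $\psi$ on a basis of the dual space, and then linearly. The value of each variable $z$ now depends linearly on $\alpha$, so it equals $\alpha(\hat z)$ for a unique $\hat z\in L$. We have $\hat z=z$ for the variables of $\phi$. In each clause of $\phi\land\psi$, the vectors $\hat z$ sum to zero.

\medskip\noindent\emph{Step 3: choosing an xor-cycle.}
A vector of $L$ has the \emph{mark} $(v,t)$ if its $X_v$-component is $x_{v,t}$, or if its $Z_e$-component is $q_{e,v,t}$ for some edge $e$ at $v$. It has the mark $(e,t)$ if $e$ is a link and its $Z_e$-component is $y_{e,t}$. The first entry of a mark is thus a site. The marks of a clause are all the marks of the vectors $\hat z$ of its variables.

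Call a clause \emph{wide} if it has three marks whose sites form a spread triple, and fix three such marks for it. Among any four classes there are three that do not form a junction. So a clause is not wide exactly when its marked sites lie in at most two classes or in one junction. In particular, no clause of $\phi$ is wide.

Choose $\theta(v)\in\FF^s$ independently and uniformly for all vertices, and put $\theta(uv)=\theta(u)+\theta(v)$ for edges. A wide clause \emph{survives} if $\theta(a)=t$ for each of its three fixed marks $(a,t)$. Viewed as sets of vertices, three distinct sites are linearly dependent only if they are a link and its two ends, or a triangle of links. The former is not spread, and the latter does not occur in a ring. Hence each wide clause survives with probability $d^{-3}$.

Fix $\theta$ so that at most $\varepsilon N^2$ clauses survive, and let $T$ consist of their triples of sites. By Lemma~\ref{L:ring}, some round $C$ contains no triple of $T$. Replace each edge $e=uv$ of $C$ by the path
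\[
x_{u,\theta(u)},\quad q_{e,u,\theta(u)},\quad q_{e,v,\theta(v)},\quad x_{v,\theta(v)} .
\]
This gives the inner variables of an xor-cycle of $\phi$, and they are linearly independent. Each outer variable is the sum of two consecutive inner ones. So the span $U$ of the outer variables consists of the sums of an even number of inner variables.

Let $y^*=y_{e,\theta(e)}$ for the link $e$ of $C$ in $M_0$. Assume the value $0$ for all other outer variables. Then \EC{} derives $y^*\equiv0$, so \UP{} derives it with the help of $\psi$. Every variable $z$ assigned in this derivation has $\hat z\in U$. Indeed, all functionals vanishing on $U$, including the zero functional, give models of the assumptions, and by soundness they agree on $\hat z$.

\medskip\noindent\emph{Step 4: an invariant of unit propagation.}
Say that the inner variables $x_{v,\theta(v)}$ and $q_{e,v,\theta(v)}$ belong to layer $i$ if $v\in V_i$. Write $f\in U$ as a sum of inner variables, and let its \emph{type} $\lambda(f)\in\FF^5$ record the parity of the number of summands in each layer. The map $\lambda$ is linear and its values have even weight.

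Let $\mathbf e_i$ be the unit vectors of $\FF^5$ and put $\mathbf m_i=\mathbf e_i+\mathbf e_{i+1}$. There are exactly two sets $I\subseteq\mathbb Z_5$ with $\lambda(f)=\sum_{i\in I}\mathbf m_i$, and they are complementary. Let $I(f)$ be the one with at most two elements. Define $\sigma(f)=1$ if $0\in I(f)$, and $\sigma(f)=0$ otherwise.

All assumed variables have $\sigma=0$, while $\sigma(y^*)=1$. Consider the first variable with $\sigma(\hat z)=1$ that \UP{} assigns. It is assigned through a clause $D$ of $\phi\land\psi$ whose other variables were assigned earlier. Hence all vectors of $D$ lie in $U$ and
\begin{equation}\label{E:odd}
\sum_{z\in\vars(D)}\lambda(\hat z)=0,\qquad\sum_{z\in\vars(D)}\sigma(\hat z)=1 .
\end{equation}
Each mark of a vector in $U$ has the form $(a,\theta(a))$ with $a$ on $C$. If $D$ were wide, it would survive and its triple would lie on $C$. So $D$ is not wide.

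A nonzero component of $f\in U$ in some $X_v$ or $Z_e$ is of one of three kinds.
\begin{itemize}
\item It is an inner variable in layer $i$. It then contributes $\mathbf e_i$ to $\lambda(f)$ and marks a site in $V_i$.
\item It is $y_{e,\theta(e)}$ for a link $e\in M_i$. It then contributes $\mathbf m_i$ and marks a site in $M_i$.
\item It is $y_{e,\theta(e)}$ for an edge inside some $V_i$. It then contributes $0$.
\end{itemize}
As $D$ is not wide and types have even weight, one of the following rows applies.
\[
\begin{array}{l@{\qquad}l}
\text{marked sites of $D$ lie in}&\text{types of the vectors of $D$ lie in}\\ \hline
V_i\cup V_j&\{0,\ \mathbf e_i+\mathbf e_j\}\\
V_i\cup M_j&\{0,\ \mathbf m_j\}\\
V_i\cup M_i\cup V_{i+1}&\{0,\ \mathbf m_i\}\\
M_i\cup M_j&\{0,\ \mathbf m_i,\ \mathbf m_j,\ \mathbf m_i+\mathbf m_j\}
\end{array}
\]
In each row, $\sigma$ is a linear function of the type. In the first three rows this holds because the group has at most two elements and type $0$ has $\sigma=0$. In the last row $I(f)\subseteq\{i,j\}$, so $\sigma$ is the coefficient of $\mathbf m_0$ if $0\in\{i,j\}$, and is zero otherwise. This contradicts \eqref{E:odd}. Every \EC-simulation formula for $\phi$ thus has more than $\varepsilon N^2d^3$ xor-clauses.

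\medskip\noindent\emph{Step 5: the parameters.}
Let Lemma~\ref{L:ring} hold for all squares $N\ge N_0\ge1$. Put $n_0=12KN_0$ and $\xi=6/n_0$. Given $n\ge n_0$ and $n/3\le m\le n^2/6$, let $d$ be the largest power of two not exceeding $\max\{1,\xi m/n\}$. Then $d\ge\xi m/(2n)$ and $n/d\ge n_0$.

Let $N$ be the largest square not exceeding $n/(3Kd)$. Then $N\ge n/(12Kd)\ge N_0$. The instance $\phi$ has at most $KNd\le n$ variables and at most $KNd^2\le nd/3\le m$ clauses. Therefore
\[
S(n,m)\ \ge\ \varepsilon N^2d^3\ \ge\ \frac{\varepsilon\,n^2d}{144K^2}\ \ge\ \frac{\varepsilon\,\xi}{288K^2}\,nm .
\]
\qed
\end{proof}

\end{document}
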